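\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{On Obstructions to Deforming Pasting Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Shrestha and Yetter that the obstructions to deforming a pasting diagram of $k$-linear categories are cocycles in a complex which classifies its deformations. An obstruction is the failure of an arbitrary lift of a deformation to satisfy the axioms. Such failures obey a chain rule, and this reduces the theorem to the cases without compositions. The argument needs neither the polygonal method nor a subdivision. It applies directly to Yetter's deformation complex, as Shrestha and Yetter expected should be possible, and their form of the theorem follows.
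\end{abstract}

\section{Introduction}

The aim of this paper is to give a short proof of the main theorem of Shrestha and Yetter \cite{SY}. Building on the deformation theories of Gerstenhaber \cite{G} for algebras and of Gerstenhaber and Schack \cite{GS} for diagrams of algebras, Yetter \cite{Y} attached a complex $\fC^\bullet(D)$ to each pasting diagram $D$ of $k$-linear categories, functors and natural transformations. He showed that its cohomology in degree $-1$ classifies first order deformations, and that obstructions are cocycles when $D$ involves no compositions. In \cite{SY} the general case is reached in three stages. A calculus of labeled polygons and tiled spheres treats diagrams with a single composition, a theory of partially trivial deformations is set up, and $D$ is subdivided into a diagram $f(D)$ made of pieces to which these apply. The conclusion is that a subcomplex $\ker(\Phi)$ of $\fC^\bullet(f(D))$ classifies the deformations of $D$, and that all obstructions are cocycles. We know of no other proof. The direct statement for $\fC^\bullet(D)$ is put forward in \cite[\S 8]{SY} as expected but unproved.

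We prove the direct statement first. Lift the data of a deformation to the next order, ignoring the axioms. Each axiom then fails by a multiple of the top power of the parameter, and the coefficients, which we call defects, make up the obstruction. The coboundary of a defect is computed by a telescoping sum. This device is not new: it is in essence the deviation calculus of Markl and Stasheff \cite{MS}, which Elgueta \cite{E} used to show that obstructions to deforming pseudofunctors are cocycles. The individual identities in Section \ref{defects} correspond to special cases treated in \cite{G,Y,SY}. What we add is the observation that lifts can be composed, and that the defect of a composite is given by the very formulas with which $\fC^\bullet(D)$ is built. A pasting composite of any size can therefore be treated as a single cell, and the proof (Theorem \ref{cocycle}) takes a few lines. We also reprove Yetter's classification, so that no result of \cite{Y} or \cite{SY} is assumed.

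The diagram $f(D)$ appears only in Section \ref{fine}, where we deduce the theorem as it is stated in \cite{SY}. There we also settle a point which is passed over in \cite{SY}: for an obstruction to lie in $\ker(\Phi)$, composite functors must be lifted as composites.

\section{Deformations and the Deformation Complex}

This section recalls the definitions from \cite{Y,SY}. Throughout, $k$ is a field, and categories and functors are $k$-linear. Arrows are composed in diagrammatic order, $G(F)$ is the functor $a\mapsto G(F(a))$, and we omit the objects indexing the components of a natural transformation.

A pasting diagram $D$ has cells of four kinds.
\begin{itemize}
\item Vertices $v$ are labeled by small categories $\cA_v$.
\item Edges $e:v\to w$ are labeled by functors $F_e:\cA_v\to\cA_w$. We write $F_p$ for the composite along a path $p$.
\item 2-cells $\alpha:p\Rightarrow q$, between parallel paths, are labeled by natural transformations $\sigma_\alpha:F_p\Rightarrow F_q$. A \emph{term} is built from 2-cells by whiskering with paths, written $rP$ and $Pr$, and by vertical composition, written $P\cdot Q$. The values of terms are given by $\sigma_{rP}=(\sigma_P)_{F_r}$, $\sigma_{Pr}=F_r(\sigma_P)$ and $\sigma_{P\cdot Q}=\sigma_P\sigma_Q$.
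\item 3-cells $\rho:P\Rrightarrow Q$, between terms $P,Q:p\Rightarrow q$, assert that $\sigma_P=\sigma_Q$.
\end{itemize}
Strictly speaking, each side of a 3-cell is a composable pasting diagram in the sense of Power \cite{P}, and a term records an order in which to compose it. The deformation complex depends on these orders, and we fix them arbitrarily. A side with no 2-cells at all is dealt with in Remark \ref{faceless}. In formulas, $v$ and $w$ denote the first and last vertex of the cell or term in question.

\begin{definition}
A \emph{deformation of order $n$} of $D$ is a labeling $\hat D$ of the same cells by $R$-linear categories, functors and natural transformations, where $R=k[\epsilon]/(\epsilon^{n+1})$, which satisfies the 3-cells and reduces to $D$ modulo $\epsilon$. Here $\hat\cA_v$ has the objects of $\cA_v$ and the hom-modules $\cA_v(X,Y)\otimes R$. Its composition is written $*$.

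An \emph{equivalence} $\hat D\to\hat D'$ consists of isomorphisms $\Gamma_v:\hat\cA_v\to\hat\cA'_v$ and natural isomorphisms $\phi_e:\Gamma_w(\hat F_e)\Rightarrow\hat F'_e(\Gamma_v)$, all reducing to identities modulo $\epsilon$, such that
\begin{equation}\label{equiv}
\Gamma_w(\hat\sigma_\alpha)*'\phi_q=\phi_p*'\hat\sigma'_\alpha
\end{equation}
for each 2-cell $\alpha:p\Rightarrow q$. Here $\phi$ is extended to paths by $\phi_{pr}=(\phi_r)_{F_p}*'\hat F'_r(\phi_p)$.
\end{definition}

By naturality, (\ref{equiv}) passes from 2-cells to all terms. Hence a deformation $\hat D$ can be \emph{transported} along any $R$-linear maps $\Gamma_v$ of hom-modules and any families of arrows $\phi_e$ which reduce to identities: the conditions for an equivalence determine $*'$, $\hat F'_e$ and $\hat\sigma'_\alpha$ in turn, and these form a deformation.

The following standard lemma (cf.\ \cite[\S 3]{Y}) lets us ignore the axioms for identity arrows.

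\begin{lemma}\label{units}
In a deformation, the existence of identities and their preservation by the functors follow from the other axioms. Transport along the maps $\Gamma_v(a)=1*a$ turns the identities into the undeformed arrows $1_X$.
\end{lemma}

\begin{proof}
Composition with an arrow congruent to $1_X$ modulo $\epsilon$ is bijective. Choose $u$ with $u*1_X=1_X$. Every arrow out of $X$ has the form $1_X*b$, so $u$ is a left identity. Likewise there is a right identity, and the two agree. The arrow $\hat F(u)$ is idempotent and cancellable, so it is an identity. Finally, $\Gamma_v(u)=1_X$.
\end{proof}

For $F,G:\cA\to\cB$, a Hochschild cochain $\psi\in C^m(F,G)$ assigns multilinearly an arrow $F(X_0)\to G(X_m)$ to each string of $m$ composable arrows from $X_0$ to $X_m$. The coboundary is
\begin{multline*}
\delta\psi(a_0,\dots,a_m)=F(a_0)\,\psi(a_1,\dots,a_m)+\sum_{i=1}^m(-1)^i\psi(a_0,\dots,a_{i-1}a_i,\dots,a_m)\\
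+(-1)^{m+1}\psi(a_0,\dots,a_{m-1})\,G(a_m).
\end{multline*}
We put $C^m=0$ for $m<0$, $C^\bullet(F)=C^\bullet(F,F)$ and $C^\bullet(\cA)=C^\bullet(\Id_\cA)$. Applying a functor $H$ to the values of $\psi$ gives $H_*\psi$, and applying it to the arguments gives $H^*\psi$. Composing the values with a natural transformation gives $\psi\sigma$ or $\sigma\psi$. For $\sigma:F\Rightarrow G$, $\tau:G\Rightarrow H$ and a cochain $\psi$ with arguments in $\cB$, the braces are
\begin{align*}
\psi\{\sigma\}(a_1,\dots,a_m)&=-\sum_{0\le i\le m}(-1)^i\,\psi(Fa_1,\dots,Fa_i,\sigma,Ga_{i+1},\dots,Ga_m),\\
\psi\{\sigma,\tau\}(a_1,\dots,a_m)&=-\sum_{0\le i\le j\le m}(-1)^{i+j}\,\psi(\dots,Fa_i,\sigma,Ga_{i+1},\dots,Ga_j,\tau,Ha_{j+1},\dots).
\end{align*}
The overall sign is the one needed for the coboundary matrices of \cite[\S 3]{SY} to square to zero.

\begin{definition}
A cochain $x\in\fC^m(D)$ has one component for each cell of $D$:
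\[ x_v\in C^{m+3}(\cA_v),\quad x_e\in C^{m+2}(F_e),\quad x_\alpha\in C^{m+1}(F_p,F_q),\quad x_\rho\in C^m(F_p,F_q). \]
It is extended to paths and terms by putting $x_p=0$ for an empty path, and
\begin{equation}\label{rules}
\begin{aligned}
x_{pr}&=(F_r)_*x_p+F_p^*x_r, &\qquad x_{Pr}&=(F_r)_*x_P+x_r\{\sigma_P\},\\
x_{rP}&=F_r^*x_P, & x_{P\cdot Q}&=x_P\,\sigma_Q+\sigma_P\,x_Q+x_w\{\sigma_P,\sigma_Q\}.
\end{aligned}
\end{equation}
Its coboundary is given by
\begin{equation}\label{d}
\begin{aligned}
(dx)_v&=-\delta x_v, &\qquad (dx)_\alpha&=-\delta x_\alpha+x_w\{\sigma_\alpha\}+x_p\,\sigma_\alpha-\sigma_\alpha\,x_q,\\
(dx)_e&=\delta x_e-(F_e)_*x_v+F_e^*x_w, & (dx)_\rho&=\delta x_\rho+x_P-x_Q.
\end{aligned}
\end{equation}
\end{definition}

This is the deformation complex of \cite{Y}, in the form displayed in \cite[\S\S 2--3]{SY}. Only the degrees from $-2$ to $1$ will be used, and in that range the identity $d^2=0$ is a by-product of Section \ref{obstruction}.

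\section{Lifts and Their Defects}\label{defects}

Fix $n\ge0$, and put $S=k[\epsilon]/(\epsilon^{n+2})$ and $t=\epsilon^{n+1}$. Suppose that some categories, functors and natural transformations have been deformed to order $n$.

\begin{definition}
A \emph{lift} of a deformed category is an $S$-bilinear composition $*$ on the modules $\cA(X,Y)\otimes S$. A lift of a deformed functor is a family $\hat F$ of $S$-linear maps between such modules, and a lift of a deformed natural transformation is a family $\hat\sigma$ of their elements. In each case we require only that the lift reduce modulo $t$ to the given deformation.

For $F,G:\cA\to\cB$ and $\sigma:F\Rightarrow G$, the \emph{defects} of the lifts are the cochains $o_\cA\in C^3(\cA)$, $o_F\in C^2(F)$ and $o_\sigma\in C^1(F,G)$ defined by
\begin{align*}
(a*b)*c-a*(b*c)&=t\,o_\cA(a,b,c),\\
\hat Fa*\hat Fb-\hat F(a*b)&=t\,o_F(a,b),\\
\hat Fa*\hat\sigma-\hat\sigma*\hat Ga&=t\,o_\sigma(a).
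\end{align*}
\end{definition}

Since $t\epsilon=0$, anything multiplied by $t$ may be reduced modulo $\epsilon$. Thus these equations hold for arrows with coefficients in $S$, and lifted operations act on multiples of $t$ as the undeformed ones do. For example, $\hat F(tz)=tF(z)$ and $(tz)*\hat\sigma=t\,z\sigma$.

In the next two proofs we write down lists $A_0,\dots,A_j$ of expressions, each differing from the next by one use of an axiom, and add up the quotients $(A_{i-1}-A_i)/t$ in order. The sum is $(A_0-A_j)/t$. Within the lists all operations are the lifted ones, and we omit hats and stars. In the sums all operations are undeformed.

\begin{proposition}\label{bianchi}
For any lifts,
\begin{align}
\delta o_\cA&=0,\label{B1}\\
\delta o_F&=F_*o_\cA-F^*o_\cB,\label{B2}\\
\delta o_\sigma&=o_\cB\{\sigma\}+o_F\,\sigma-\sigma\,o_G.\label{B3}
\end{align}
Moreover, for $z\in C^0(F,G)$ the lift $\hat\sigma+tz$ has defect $o_\sigma+\delta z$.
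\end{proposition}

\begin{proof}
The closed list
\[ ((ab)c)c',\quad (a(bc))c',\quad a((bc)c'),\quad a(b(cc')),\quad (ab)(cc'),\quad ((ab)c)c' \]
gives (\ref{B1}):
\[ o_\cA(a,b,c)\,c'+o_\cA(a,bc,c')+a\,o_\cA(b,c,c')-o_\cA(a,b,cc')-o_\cA(ab,c,c')=0. \]
The closed list
\[ F((ab)c),\ \ F(ab)Fc,\ \ (Fa\,Fb)Fc,\ \ Fa(Fb\,Fc),\ \ Fa\,F(bc),\ \ F(a(bc)),\ \ F((ab)c) \]
gives (\ref{B2}):
\[ -o_F(ab,c)-o_F(a,b)Fc+o_\cB(Fa,Fb,Fc)+Fa\,o_F(b,c)+o_F(a,bc)-F(o_\cA(a,b,c))=0. \]
The closed list
\begin{gather*}
(Fa\,Fb)\sigma,\quad F(ab)\sigma,\quad \sigma G(ab),\quad \sigma(Ga\,Gb),\quad (\sigma\,Ga)Gb,\\
(Fa\,\sigma)Gb,\quad Fa(\sigma\,Gb),\quad Fa(Fb\,\sigma),\quad (Fa\,Fb)\sigma
\end{gather*}
gives (\ref{B3}):
\begin{multline*}
o_F(a,b)\,\sigma+o_\sigma(ab)-\sigma\,o_G(a,b)-o_\cB(\sigma,Ga,Gb)\\
-o_\sigma(a)\,Gb+o_\cB(Fa,\sigma,Gb)-Fa\,o_\sigma(b)-o_\cB(Fa,Fb,\sigma)=0.
\end{multline*}
The last assertion holds because $\delta z(a)=Fa\,z-z\,Ga$.
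\end{proof}

A composite of lifts is a lift of the composite, since lifts are subject to no axioms. Its defect is given by the following chain rule.

\begin{proposition}\label{chain}
Whenever they are defined, the composite lifts $\hat K(\hat F)$, $\hat\sigma_E$, $\hat K(\hat\sigma)$ and $\hat\sigma*\hat\tau$ have the defects
\begin{align*}
o_{K(F)}&=K_*o_F+F^*o_K, & o_{K(\sigma)}&=K_*o_\sigma+o_K\{\sigma\},\\
o_{\sigma_E}&=E^*o_\sigma, & o_{\sigma\tau}&=o_\sigma\,\tau+\sigma\,o_\tau+o_\cB\{\sigma,\tau\}.
\end{align*}
Here the source and target of a whiskered transformation are also lifted as composites.
\end{proposition}

\begin{proof}
Let $\sigma:F\Rightarrow G$ and $\tau:G\Rightarrow H$. For $\sigma_E$, substitute $\hat Ea$ for $a$ in the definition of $o_\sigma$. The list $KFa\,KFb$, $K(Fa\,Fb)$, $KF(ab)$ gives
\[ o_{K(F)}(a,b)=o_K(Fa,Fb)+K(o_F(a,b)). \]
The list $KFa\,K\sigma$, $K(Fa\,\sigma)$, $K(\sigma\,Ga)$, $K\sigma\,KGa$ gives
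\[ o_{K(\sigma)}(a)=o_K(Fa,\sigma)+K(o_\sigma(a))-o_K(\sigma,Ga). \]
The list $Fa(\sigma\tau)$, $(Fa\,\sigma)\tau$, $(\sigma\,Ga)\tau$, $\sigma(Ga\,\tau)$, $\sigma(\tau\,Ha)$, $(\sigma\tau)Ha$ gives
\[ o_{\sigma\tau}(a)=-o_\cB(Fa,\sigma,\tau)+o_\sigma(a)\,\tau+o_\cB(\sigma,Ga,\tau)+\sigma\,o_\tau(a)-o_\cB(\sigma,\tau,Ha).\qedhere \]
\end{proof}

\section{The Obstruction Cocycle}\label{obstruction}

A \emph{lift} of a deformation of $D$ of order $n$ is a choice of lift for the label of each vertex, edge and 2-cell. By composing, it determines a lift $\hat F_p$ for every path and a lift $\hat\sigma_P$ for every term. Composition of linear maps is associative, so $\hat F_p$ does not depend on a bracketing of $p$.

\begin{definition}
The \emph{obstruction} of a lift is the cochain $\omega\in\fC^0(D)$ given by
\[ \omega_v=o_{\cA_v},\qquad \omega_e=o_{F_e},\qquad \omega_\alpha=o_{\sigma_\alpha},\qquad t\,\omega_\rho=\hat\sigma_Q-\hat\sigma_P. \]
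\end{definition}

By Lemma \ref{units}, a lift is a deformation of order $n+1$ exactly when $\omega=0$. The usual formulas for obstructions, with signs to match (\ref{d}), come from the \emph{zero lift}, in which the coefficient of $t$ in every label is zero. For instance, if $a*b=\sum_{i\le n}\mu^{(i)}(a,b)\epsilon^i$, then
\[ \omega_v(a,b,c)=\sum_{\substack{i+j=n+1\\ i,j\le n}}\Bigl(\mu^{(i)}(\mu^{(j)}(a,b),c)-\mu^{(i)}(a,\mu^{(j)}(b,c))\Bigr). \]

\begin{theorem}\label{cocycle}
For every pasting diagram $D$, the obstruction of any lift of any deformation is a $0$-cocycle in $\fC^\bullet(D)$.
\end{theorem}

\begin{proof}
The formulas of Proposition \ref{chain} are the rules (\ref{rules}). By induction, therefore,
\[ \omega_p=o_{F_p}\quad\text{for every path }p,\qquad \omega_P=o_{\sigma_P}\quad\text{for every term }P. \]
Now $(d\omega)_v=0$ is (\ref{B1}), $(d\omega)_e=0$ is (\ref{B2}), and $(d\omega)_\alpha=0$ is (\ref{B3}) for the lifts $\hat F_p$, $\hat F_q$ and $\hat\sigma_\alpha$. For a 3-cell we have $\hat\sigma_Q=\hat\sigma_P+t\omega_\rho$. The last assertion of Proposition \ref{bianchi} gives $\omega_Q=\omega_P+\delta\omega_\rho$, which is $(d\omega)_\rho=0$.
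\end{proof}

It remains to check that the cohomology has its usual meaning.

\begin{proposition}\label{change}
Changing a lift by $x\in\fC^{-1}(D)$, that is, replacing its labels by
\[ a*b+t\,x_v(a,b),\qquad \hat F_e+t\,x_e,\qquad \hat\sigma_\alpha-t\,x_\alpha, \]
changes its obstruction to $\omega+dx$. Consequently the class of $\omega$ in $H^0(\fC^\bullet(D))$ depends only on the deformation, and it vanishes if and only if the deformation extends to order $n+1$.
\end{proposition}

\begin{proof}
Since $t^2=0$, a composite expression changes by the sum of the changes due to each operation in it. In this degree $x_r\{\sigma\}=-x_r(\sigma)$ and $x_w\{\sigma,\tau\}=-x_w(\sigma,\tau)$. So induction with (\ref{rules}) shows that $\hat F_p$ changes by $tx_p$ and $\hat\sigma_P$ by $-tx_P$. The components $\omega_v$, $\omega_e$, $\omega_\alpha$ and $\omega_\rho$ therefore change, respectively, by
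\begin{gather*}
x_v(a,b)\,c+x_v(ab,c)-a\,x_v(b,c)-x_v(a,bc),\\
x_e(a)\,F_eb+F_ea\,x_e(b)+x_w(F_ea,F_eb)-x_e(ab)-F_e(x_v(a,b)),\\
x_p(a)\,\sigma_\alpha-F_pa\,x_\alpha+x_w(F_pa,\sigma_\alpha)-\sigma_\alpha\,x_q(a)+x_\alpha\,F_qa-x_w(\sigma_\alpha,F_qa),\\
x_P-x_Q.
\end{gather*}
These are the components of $dx$. The rest follows because any two lifts differ by a unique $x$.
\end{proof}

\begin{proposition}[Yetter \cite{Y}]\label{classify}
The equivalence classes of first order deformations of $D$ correspond bijectively to the elements of $H^{-1}(\fC^\bullet(D))$.
\end{proposition}

\begin{proof}
Take $n=0$. The zero lift of $D$ has obstruction $0$, so by Proposition \ref{change} the first order deformations correspond to the cocycles $x\in\fC^{-1}(D)$.

The deformations equivalent to $x$ are its transports $x'$ along $\Gamma_v=\Id+\epsilon y_v$ and $\phi_e=u'+\epsilon y_e$, where $u'$ denotes the identities for $*'$ and $y\in\fC^{-2}(D)$ is arbitrary. By (\ref{rules}), $\phi_p=u'+\epsilon y_p$ for every path. The coefficients of $\epsilon$ in the functoriality of $\Gamma_v$, in the naturality of $\phi_e$ and in (\ref{equiv}) give
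\begin{align*}
x_v(a,b)+y_v(ab)&=x'_v(a,b)+y_v(a)\,b+a\,y_v(b),\\
x_e(a)+y_w(F_ea)+F_ea\,y_e&=y_e\,F_ea+x'_e(a)+F_e(y_v(a)),\\
-x_\alpha+y_w(\sigma_\alpha)+\sigma_\alpha\,y_q&=y_p\,\sigma_\alpha-x'_\alpha.
\end{align*}
Together these say that $x'=x+dy$.
\end{proof}

\begin{remark}\label{faceless}
A side of a 3-cell may be a bare path $p$, as in the triangle identities of an adjunction. We then use a term $1_p$ with value $1=\Id_{F_p}$ and put $x_{1_p}=-x_w\{1,1\}$. This is forced by $1_p\cdot1_p=1_p$ and (\ref{rules}), and it is zero for normalized cochains.

If $u$ lifts a deformed identity and $u*u=u+tz$, then $u-tz$ is the unique idempotent lift of that identity. Take these idempotents as the components of $\hat\sigma_{1_p}$. Proposition \ref{chain} gives $o_1=2o_1+\omega_w\{1,1\}$, so that $o_1=\omega_{1_p}$. Changing the lift by $x$ changes the idempotents by $-t\,x_w(1,1)=-t\,x_{1_p}$. Thus the inductions in Theorem \ref{cocycle} and Proposition \ref{change} cover these terms as well.
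\end{remark}

\section{Finely Divided Diagrams and the Main Theorem}\label{fine}

To state the theorem as in \cite{SY}, we recall how the finely divided diagram $f(D)$ is constructed in \cite[\S 7]{SY}. It keeps the vertices and edges of $D$ and gives names to composites, as follows.

\begin{itemize}
\item[F1] Certain paths of $D$ are bracketed. Each binary composite in a bracketing labels a new edge, which is joined to its two factors by a \emph{triangle} labeled with the identity. Thus each new edge $e$ names a path $\pi(e)$ of $D$, and is joined to it by a disk of triangles. Where the edges ending two disks on the same path are identified, a 3-cell equates the two disks.
\item[F2] Each 2-cell $\alpha:p\Rightarrow q$ is replaced by a bigon, labeled $\sigma_\alpha$, between edges naming $p$ and $q$.
\item[F3] For each 3-cell $P\Rrightarrow Q$, each step in forming $P$ and $Q$ receives a new bigon, and a 3-cell equating this bigon with the appropriate whiskering or vertical composite of earlier bigons. For a whiskering, two triangles serve to match the boundaries. A last 3-cell equates the bigons naming $P$ and $Q$.
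\end{itemize}

In any deformation of $f(D)$ the labels of the triangles are invertible, so the direction of a triangle is immaterial. Call a deformation of $f(D)$ \emph{strict} if these labels are identity natural transformations.

\begin{proposition}\label{strict}
Strict deformations of $f(D)$, and equivalences between them, are the same as deformations of $D$ and equivalences between them. Every deformation of $f(D)$ can be transported to a strict one. If its reduction modulo some power of $\epsilon$ is strict, that reduction is left unchanged.
\end{proposition}

\begin{proof}
In a strict deformation, F1 forces $\hat F_e=\hat F_{\pi(e)}$, and the bigons of F3 carry the composites they name. The remaining data are labels for the cells of $D$, and the remaining equations are the 3-cells of $D$. For an equivalence between strict deformations, (\ref{equiv}) on the triangles says that $\phi_e=\phi_{\pi(e)}$. On the bigons it then becomes (\ref{equiv}) for the 2-cells of $D$ and for terms in them.

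Given any deformation of $f(D)$ and a new edge $e$, let $\theta_e:\hat F_{\pi(e)}\Rightarrow\hat F_e$ be the common value of the disks ending in $e$. For an edge of $D$, let $\theta_e$ be the identity. Transport along $\Gamma_v=\Id$ and $\phi_e=\theta_e^{-1}$. A triangle $\gamma:e'e''\Rightarrow e$ acquires the label $\phi_{e'e''}^{-1}*\hat\sigma_\gamma*\theta_e^{-1}$. This is the identity, because the first two factors form the value of a disk ending in $e$. In a strict reduction all the $\theta_e$ are identities.
\end{proof}

The triangles are to be deformed trivially, so, as in \cite[\S 6]{SY}, one considers cochains $x\in\fC^\bullet(f(D))$ with no components on the triangles. The map $\Phi$ has one coordinate for each triangle $\gamma:p\Rightarrow q$, namely
\[ \Phi_\gamma(x)=x_w\{1\}+x_p-x_q=(dx)_\gamma+\delta x_\gamma. \]
Thus $\ker(\Phi)$ is the subcomplex
\[ \ker(\Phi)=\{\,x\in\fC^\bullet(f(D)) : x_\gamma=0\text{ and }(dx)_\gamma=0\text{ for every triangle }\gamma\,\}. \]

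To compute the obstruction of a deformation of $D$ on $f(D)$, first make its identities undeformed by Lemma \ref{units}. This does not affect whether it extends, since the linear maps $\Gamma_v$ can be lifted to any order. Take the zero lift on $D$, in which the arrows $1_X$ are still identities. Then lift the corresponding strict deformation of $f(D)$ by putting $\hat F_{\pi(e)}$ on each new edge, $\hat\sigma_P$ on a bigon naming $P$, and $1$ on each triangle. Let $\omega\in\fC^0(f(D))$ be the obstruction of this lift.

We can now prove the main theorem of \cite{SY}, together with its direct form.

\begin{theorem}\label{main}
Let $D$ be any pasting diagram of $k$-linear categories, functors and natural transformations, and let $K^\bullet$ be either $\fC^\bullet(D)$ or $\ker(\Phi)$. Then $H^{-1}(K^\bullet)$ classifies the first order deformations of $D$ up to equivalence. For every $n$, the obstruction to extending a deformation of order $n$ to order $n+1$ is a $0$-cocycle of $K^\bullet$, and it is a coboundary in $K^\bullet$ if and only if an extension exists.
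\end{theorem}

\begin{proof}
For $\fC^\bullet(D)$ this was proved in Section \ref{obstruction}. For $\ker(\Phi)$ we apply that section to $f(D)$.

By Propositions \ref{classify} and \ref{strict}, $H^{-1}(\fC^\bullet(f(D)))$ classifies the first order deformations of $D$. The map to this group from $H^{-1}(\ker(\Phi))$ is surjective, because every class is represented by a strict deformation with undeformed identities, and the cocycle of such a deformation vanishes on the triangles. It is injective, because a cochain $y$ of degree $-2$ has no components on 2-cells, so that $dy\in\ker(\Phi)$ implies $y\in\ker(\Phi)$.

By Theorem \ref{cocycle}, $d\omega=0$. The two sides of a triangle $\gamma$ carry the same lift $\hat F$, and $\hat Fa*1=1*\hat Fa$. Hence $\omega_\gamma=0$, and $\omega$ is a cocycle of $\ker(\Phi)$.

If $\omega$ is a coboundary, the deformation extends by Propositions \ref{change} and \ref{strict}. Conversely, suppose it extends. The maps $a\mapsto1*a$ of Lemma \ref{units} are the identity modulo $t$, so there is an extension with undeformed identities. The corresponding strict deformation of $f(D)$ differs from our lift by a cochain $x$ which vanishes on the triangles, and $dx=-\omega$ by Proposition \ref{change}. In particular $x\in\ker(\Phi)$.
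\end{proof}

\begin{remark}
The zero lift on $f(D)$ gives a cohomologous cocycle of $\fC^\bullet(f(D))$, but $\Phi$ need not vanish on it. For example, label a triangle $\gamma:e'e''\Rightarrow e$ by the one-object category $k[z]$ and identity functors, and let $\partial=d/dz$. Leave the composition undeformed, and put $\hat F_{e'}=\hat F_{e''}=\Id+\epsilon\partial$ and $\hat F_e=\Id+2\epsilon\partial$. The zero lift of this first order deformation has $\omega_\gamma=\partial^2$. Hence $\Phi_\gamma(\omega)(z,z)=\delta(\partial^2)(z,z)=-2$, which is nonzero unless $k$ has characteristic $2$. This is why we lifted the new edges as composites.
\end{remark}

\section{Concluding Remarks}

The proof of Theorem \ref{cocycle} never compares two ways of composing a pasting diagram. Lifts satisfy neither associativity nor the interchange law, and all that matters is that the same term is used to compose the lifts and to write down the coboundary. Planarity and finiteness play no part either, so the theorem holds for a diagram indexed by any presentation of a 2-category by a computad with relations between 2-cells.

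Of the coefficient rings, Theorem \ref{cocycle} and Proposition \ref{change} use only that the maximal ideal is nilpotent and annihilates $t$. They therefore hold, with the same proofs, for any surjection of Artinian local $k$-algebras with residue field $k$ whose kernel is one-dimensional.

\end{document}
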